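\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{rthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\title[Meromorphic functions sharing three values]{A uniform bound for meromorphic functions sharing three values}
\author{Claude}
\date{Autonomous unpublished manuscript}

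\begin{document}

\begin{abstract}
Nevanlinna showed that a nonconstant meromorphic function in the plane is determined by the preimages of five values, while the preimages of two values always leave infinitely many possibilities. We prove that the preimages of three values, taken without multiplicities, leave at most $N_0$ possibilities for an absolute constant $N_0$. More precisely, among any five such functions there are two that satisfy a fixed algebraic relation. The proof uses the recently announced truncated inequalities of Vojta for surfaces. For a pair of functions these are compatible with sharing three values, but only barely. We show unconditionally that five functions cannot be pairwise close to this extremal situation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Uniqueness theorems in value distribution theory compare two estimates for the set of points where several functions take the same prescribed values. The second main theorem shows that this set is large. The first main theorem shows that it is small, because the differences of the functions vanish on it. We say that meromorphic functions on $\bbC$ \emph{share} a value $a\in\bbP^1(\bbC)$ if the preimage of $a$ is the same set for all of them. No condition is imposed on multiplicities.

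Nevanlinna proved in \cite{Nev26} that two nonconstant functions sharing five values are equal. Cartan stated in \cite{Car29} that at most two can share four values. This was corrected by Steinmetz, who found triples sharing four values and determined all of them in \cite{Ste88}. For two values there is no finiteness, since all nonzero constant multiples of a function share $0$ and $\infty$. This leaves one case.

\medskip
\textbf{Three-value problem.} \textit{Is the number of nonconstant meromorphic functions with prescribed preimages of three values finite? Is it bounded independently of the preimages?}
\medskip

If the multiplicities are prescribed as well, the question goes back to Cartan and Nevanlinna and there are at most three functions, see \cite{JT91}. Finiteness theorems with truncated multiplicities have been developed by Fujimoto, Quang and others, see for instance \cite{Fuj98} and \cite{Qua14}. They require either some information on the multiplicities or more targets. To our knowledge, even finiteness has not been known for three values without multiplicities. Our main result answers both questions.

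\begin{restatable}{rthm}{mainbound}\label{thm:main}
There is an absolute constant $N_0$ such that at most $N_0$ nonconstant meromorphic functions on $\bbC$ can share three distinct values.
\end{restatable}

The bound that holds with multiplicities does not carry over. Example \ref{ex:four} consists of four functions sharing $0$, $1$ and $\infty$. Theorem \ref{thm:main} follows from the fact that only finitely many algebraic relations can be responsible for larger families.

\begin{restatable}{rthm}{fivefunctions}\label{thm:five}
There is a nonzero polynomial $P\in\bbC[x,y]$ with the following property. If five distinct nonconstant meromorphic functions $f_1,\dots,f_5$ on $\bbC$ share $0$, $1$ and $\infty$, then $P(f_i,f_j)=0$ for some $i\neq j$. In particular, at most four pairwise algebraically independent functions can share three values.
\end{restatable}

The argument tolerates moving targets and a small set of exceptions. Let $f$ be a transcendental meromorphic function. A holomorphic map $a:\bbC\to\bbP^1$, or a discrete set $E\subset\bbC$, is called \emph{small} with respect to $f$ if its characteristic function, respectively its counting function, is $o(T(r,f))$ outside a set of radii of finite measure.

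\begin{restatable}{rthm}{smalltargets}\label{thm:small}
Let $f$ be a transcendental meromorphic function and let $a_1,a_2,a_3$ be distinct and small with respect to $f$. There are at most $N_0$ meromorphic functions $g$ such that for $k=1,2,3$ the sets $\{g=a_k\}$ and $\{f=a_k\}$ differ by a small set.
\end{restatable}

We use two recent results as black boxes. One is the second main theorem with truncation at level one for Zariski dense entire curves on surfaces, \cite{SMT26}. The other is the truncated Vojta inequality over function fields, \cite{Pen26}, the counterpart of the theorem over number fields in \cite{OAI26}. Both are at present preprints. We need them in the standard forms of Vojta's conjectures, recorded as Theorems \ref{thm:surface} and \ref{thm:functionfield}, and only for $\bbP^1\times\bbP^1$ with a divisor consisting of six lines. Theorems \ref{thm:main}, \ref{thm:five} and \ref{thm:small} depend on these two statements. The last assertion of Theorem \ref{thm:five} needs only the first. The polynomial $P$ comes from an exceptional set that we do not compute, so we obtain no numerical value for $N_0$. We do not know whether $N_0=4$ is admissible.

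Let us explain what these results give. Suppose that $f\neq g$ share $0,1,\infty$, and let $\Nb(r,S)$ count the set $S$ of shared points. The classical theory yields, up to error terms,
\[
\max\{T(r,f),T(r,g)\}\leq \Nb(r,S)\leq T(r,f)+T(r,g).
\]
The inequalities for surfaces replace the maximum by the sum, unless $f$ and $g$ satisfy an exceptional relation. The two estimates then meet without contradicting each other, and algebraically independent pairs do exist, cf.\ Example \ref{ex:pair}. The conjectural second main theorem in higher dimensions would give a contradiction for algebraically independent triples. We avoid it by proving the following statement, which does not depend on \cite{SMT26} or \cite{Pen26}. The terminology is fixed in \S\ref{sec:places} and \S\ref{sec:shared}.

\begin{restatable}{rthm}{extremal}\label{thm:extremal}
There is an absolute constant $\epsilon_0\in(0,1)$ with the following property. Let $f_1,\dots,f_5$ be distinct nonconstant meromorphic functions that share $0,1,\infty$ outside a discrete set $E$, and let $S$ be their set of shared points. Then the set of radii $r$ such that
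\[
\Nb(r,E)\leq\epsilon_0\Nb(r,S)\quad\text{and}\quad T(r,f_i)+T(r,f_j)\leq(1+\epsilon_0)\Nb(r,S)\ \text{ for all } i\neq j
\]
is negligible.
\end{restatable}

The idea of its proof is to exchange the roles of the functions and the values. The hypothesis implies that all differences $f_i-f_j$ have nearly the same size at nearly every place. Hence the cross-ratios of the $f_j$ have small characteristic. After a M\"obius transformation with meromorphic coefficients, the five functions become slowly moving targets, and the constants $0,1,\infty$ become three functions whose characteristics add up to at least about $\frac12\Nb(r,S)$. Apart from few exceptions, these meet the targets only on $S$, and only once at each point. Yamanoi's second main theorem for moving targets, \cite{Yam04}, demands more intersections than that.

\subsection{Organization of the paper}

In Section \ref{sec:prelim} we write characteristic functions as integrals of local distances and state the second main theorems that we use. Section \ref{sec:pairs} contains examples and the lower bound for the number of points shared by two functions. In Section \ref{sec:proof} we prove Theorem \ref{thm:extremal} and deduce the other three theorems.

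\section{Preliminaries on Nevanlinna theory}\label{sec:prelim}

It is convenient to treat the points of a disc and of its boundary circle alike, as places of the field $\sM$ of meromorphic functions on $\bbC$. The characteristic function then becomes a height. This point of view is due to Vojta, \cite{Voj87}, see also \cite{Gub97}. For the classical results we refer to \cite{Hay64} and \cite{NW14}.

\subsection{Places and local distances}\label{sec:places}

All radii satisfy $r\geq 3$. A set of radii is called \emph{negligible} if it has finite measure with respect to $dr/(r\log r)$. Sets of finite Lebesgue measure are negligible, and so are finite unions of negligible sets. A set that is not negligible is unbounded. A term $O(1)$ may depend on the functions under consideration, but not on $r$.

Put $w_r(z)=\log(r/|z|)$ for $0<|z|<r$ and $w_r(0)=\log r$. Let $\mu_r$ be the measure on $\{|z|\leq r\}$ that gives mass $w_r(z)$ to each interior point $z$ and restricts to $d\theta/2\pi$ on the circle. We will only integrate functions that vanish at all but finitely many interior points. Discrete subsets of $\bbC$ are understood to be closed. The counting function of such a set $E$ is
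\[
\Nb(r,E)=\sum_{z\in E,\ |z|<r}w_r(z).
\]

We identify $\bbP^1(\sM)$ with the set of holomorphic maps $\bbC\to\bbP^1$, constant maps included. For $p\in\bbP^1(\sM)$ choose a pair $\mathbf p=(p_0,p_1)$ of entire functions without common zeros that represents $p$. Using the euclidean norm, set
\[
T(r,p)=\int_0^{2\pi}\log\|\mathbf p(re^{i\theta})\|\,\frac{d\theta}{2\pi}-\log\|\mathbf p(0)\|.
\]
This is nonnegative and agrees with the Nevanlinna characteristic up to $O(1)$. It vanishes if $p$ is constant and tends to infinity otherwise.

\begin{definition}
Let $p\neq q$ be elements of $\bbP^1(\sM)$ and write $[p,q]=p_0q_1-p_1q_0$. We define
\[
\lambda_{p,q}(z)=
\begin{cases}
\ord_z[p,q] & \text{if } |z|<r,\\[2pt]
-\log\dfrac{|[p,q](z)|}{\|\mathbf p(z)\|\,\|\mathbf q(z)\|} & \text{if } |z|=r.
\end{cases}
\]
\end{definition}

The function $\lambda_{p,q}$ is nonnegative, symmetric in $p$ and $q$, and independent of the chosen representations. At an interior point it is positive exactly when $p(z)=q(z)$. Jensen's formula for $[p,q]$ gives the first main theorem
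\begin{equation}\label{eq:fmt}
\int\lambda_{p,q}\,d\mu_r=T(r,p)+T(r,q)+O(1).
\end{equation}

\begin{lemma}\label{lemm:minima}
Let $p\neq q$ be nonconstant elements of $\bbP^1(\sM)$. Then
\[
\sum_{a\in\{0,1,\infty\}}\int\min\{\lambda_{a,p},\lambda_{a,q}\}\,d\mu_r\leq T(r,p)+T(r,q)+O(1).
\]
\end{lemma}

\begin{proof}
At an interior point at most one of the three minima is nonzero. It is at most $\lambda_{p,q}$, since two maps that agree with $a$ to order $m$ agree with each other to order $m$.

On the circle, $\exp(-\lambda_{p,q})$ is the chordal distance of $p(z)$ and $q(z)$. The triangle inequality gives $\min\{\lambda_{a,p},\lambda_{a,q}\}\leq\lambda_{p,q}+\log 2$. The points $0,1,\infty$ have mutual distances at least $1/\sqrt2$, so $\lambda_{a,p}(z)\leq\log(2\sqrt2)$ for at least two of the three values $a$. The sum of the minima is therefore at most $\lambda_{p,q}+4\log 2$. We conclude by \eqref{eq:fmt}.
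\end{proof}

\subsection{Cross-ratios}

For pairwise distinct $p,q,s,t\in\bbP^1(\sM)$ we set
\[
(p,q;s,t)=\frac{[p,q]\,[s,t]}{[p,s]\,[q,t]}\in\sM^\times.
\]
This does not change if a representation is multiplied by an element of $\sM^\times$. It is invariant under the action of $\PGL_2(\sM)$. As a function of $p$, it extends to the element of $\PGL_2(\sM)$ that sends $q,s,t$ to $0,\infty,1$.

\begin{lemma}\label{lemm:crossratio}
Let $\chi=(p,q;s,t)$ and $\ell=\lambda_{p,q}+\lambda_{s,t}-\lambda_{p,s}-\lambda_{q,t}$. Then $\ord_z\chi=\ell(z)$ for $|z|<r$, and
\[
T(r,\chi)=\int\max\{\ell,0\}\,d\mu_r+O(1).
\]
\end{lemma}

\begin{proof}
The first assertion is clear. On the circle the norms cancel, so that $\ell=-\log|\chi|$ almost everywhere. In classical notation the integral is thus $N(r,1/\chi)+m(r,1/\chi)$, which equals $T(r,\chi)+O(1)$.
\end{proof}

\subsection{Second main theorems}

We begin with the classical case. Let $B$ be a smooth projective curve of genus $\gamma\leq1$, let $Q\subset B$ be finite and let $\psi:\bbC\to B$ be transcendental. If $T(r,\psi)$ denotes the characteristic with respect to a line bundle of degree one, then
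\begin{equation}\label{eq:classical}
(|Q|+2\gamma-2-o(1))\,T(r,\psi)\leq\Nb(r,\psi^{-1}(Q))
\end{equation}
outside a negligible set of radii.

The next statement is the case of five targets of Yamanoi's theorem. There the coefficient on the left may be any number less than $3$. It is important for us that the targets are arbitrary and that $C_0$ does not depend on them.

\begin{theorem}[{\cite[Theorem 1]{Yam04}}]\label{thm:yamanoi}
There is an absolute constant $C_0>0$ such that any pairwise distinct $u,t_1,\dots,t_5\in\bbP^1(\sM)$ satisfy
\[
\frac52\,T(r,u)\leq\sum_{j=1}^5\Nb(r,\{u=t_j\})+C_0\sum_{j=1}^5T(r,t_j)+O(1)
\]
outside a negligible set of radii.
\end{theorem}

The inequality is trivial for constant $u$. A map that is identically $\infty$ is accommodated by a constant M\"obius transformation.

In the remaining two statements, $X$ is a smooth complex projective surface, $D$ is a reduced divisor with simple normal crossings and $A$ is an ample line bundle on $X$.

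\begin{theorem}[\cite{SMT26}]\label{thm:surface}
Let $F:\bbC\to X$ be holomorphic with Zariski dense image and let $\epsilon>0$. Then
\[
T_{K_X+D}(r,F)\leq\Nb(r,F^{-1}(D))+\epsilon\,T_A(r,F)
\]
outside a negligible set of radii.
\end{theorem}

The inequality over function fields is the analogue of \cite[Conjecture 2.3]{Voj98}. We state it for points of degree at most $2$ over $\bbC(t)$ on a constant surface. As we restrict to genus at most $1$, the discriminant term is absorbed in the constant.

\begin{theorem}[\cite{Pen26}]\label{thm:functionfield}
For every $\epsilon>0$ there are a constant $c$ and a proper Zariski closed subset $W\subset\bbP^1\times X$, containing $\bbP^1\times D$, with the following property. Let $B$ be a smooth projective curve of genus at most $1$, let $\pi:B\to\bbP^1$ have degree $1$ or $2$, and let $\beta:B\to X$ be a morphism such that $(\pi,\beta)(B)\not\subset W$. Then
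\[
\deg\beta^*(K_X+D)\leq|\beta^{-1}(D)|+\epsilon\deg\beta^*A+c.
\]
\end{theorem}

\section{Pairs of functions sharing three values}\label{sec:pairs}

\subsection{Definition and examples}\label{sec:shared}

\begin{definition}
Let $E\subset\bbC$ be discrete. Nonconstant meromorphic functions $f_1,\dots,f_n$ \emph{share $0,1,\infty$ outside $E$} if for each $a\in\{0,1,\infty\}$ the set $S_a=f_j^{-1}(a)\setminus E$ does not depend on $j$. We call $S=S_0\sqcup S_1\sqcup S_\infty$ their set of \emph{shared points}.
\end{definition}

\begin{example}\label{ex:four}
Write $w=e^z$ and consider the entire functions
\[
f_1=2-w,\qquad f_2=\frac{2-w}{w},\qquad f_3=w(2-w),\qquad f_4=\frac{(2-w)^2}{w^2}.
\]
Each of them vanishes exactly where $w=2$. Moreover,
\[
1-f_1=w-1,\quad 1-f_2=\frac{2(w-1)}{w},\quad 1-f_3=(w-1)^2,\quad 1-f_4=\frac{4(w-1)}{w^2}.
\]
Hence they share $0,1,\infty$, and $N_0\geq4$.
\end{example}

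\begin{example}\label{ex:pair}
The following construction is classical. Let $\alpha=z$, $\beta=\sqrt2\,z$ and
\[
f=\frac{e^{\alpha}-1}{e^{\beta}-1},\qquad g=\frac{e^{-\alpha}-1}{e^{-\beta}-1}.
\]
Then $g=e^{\beta-\alpha}f$ and $g-1=e^{-\alpha}(f-1)$. Thus $f$ and $g$ share $0,1,\infty$, even with multiplicities. They generate the field $\bbC(e^\alpha,e^\beta)$ and are therefore algebraically independent.
\end{example}

\subsection{A lower bound for the number of shared points}

The next proposition is the only place where Theorems \ref{thm:surface} and \ref{thm:functionfield} enter.

\begin{proposition}\label{prop:pairs}
For every $\epsilon\in(0,1)$ there is a nonzero symmetric polynomial $P_\epsilon\in\bbC[x,y]$ with the following property. If $f,g$ are transcendental meromorphic functions and $P_\epsilon(f,g)\neq0$, then
\begin{equation}\label{eq:pairs}
(1-\epsilon)\bigl(T(r,f)+T(r,g)\bigr)\leq\Nb\bigl(r,f^{-1}\{0,1,\infty\}\cup g^{-1}\{0,1,\infty\}\bigr)
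\end{equation}
outside a negligible set of radii.
\end{proposition}

\begin{proof}
Let $X=\bbP^1\times\bbP^1$ and let $D$ be the union of the fibres of the two projections over $0,1,\infty$. Then $A=K_X+D=\sO(1,1)$ is ample. For $F=(f,g)$ we have $T_A(r,F)=T(r,f)+T(r,g)+O(1)$, and the right hand side of \eqref{eq:pairs} is $\Nb(r,F^{-1}(D))$. If $f$ and $g$ are algebraically independent, \eqref{eq:pairs} follows from Theorem \ref{thm:surface} applied with $\epsilon/2$.

Let $W$ and $c$ be given by Theorem \ref{thm:functionfield} for $\epsilon/2$. The set
\[
Z=\{x\in X\ |\ \bbP^1\times\{x\}\subset W\}
\]
is Zariski closed and different from $X$. Choose a nonzero polynomial $R$ vanishing on $Z\cap\bbC^2$ and put $P_\epsilon(x,y)=R(x,y)R(y,x)$.

Suppose now that $f$ and $g$ are algebraically dependent and that $P_\epsilon(f,g)\neq0$. The Zariski closure of $F(\bbC)$ is an irreducible curve $\Gamma\not\subset Z$ that dominates both factors of $X$. Let $\nu:B\to\Gamma$ be its normalization and write $F=\nu\circ\psi$. The map $\psi:\bbC\to B$ is transcendental, and the genus $\gamma$ of $B$ is at most $1$ by Picard's theorem. Put $\delta=\deg\nu^*A$ and $Q=\nu^{-1}(D)$. The set $Q$ is finite and has at least three points. We claim that
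\begin{equation}\label{eq:degree}
(1-\epsilon/2)\,\delta\leq|Q|+2\gamma-2.
\end{equation}

If $\gamma=0$, choose a coordinate $w$ on $B$ such that $0,\infty\in Q$ and let $e_n(w)=w^n$. If $\gamma=1$, choose an origin and let $e_n$ be multiplication by $n$. In both cases
\[
|e_n^{-1}(Q)|\leq(|Q|+2\gamma-2)\deg e_n+2.
\]
Fix $\pi:B\to\bbP^1$ of degree $1$ or $2$. The image of $(\pi,\nu\circ e_n)$ is an irreducible curve in $\bbP^1\times\Gamma$. Its degree with respect to the pullback of $A$ is at least $\frac12\delta\deg e_n$, which tends to infinity. Since $\Gamma\not\subset Z$, the intersection of $W$ with the irreducible surface $\bbP^1\times\Gamma$ contains only finitely many irreducible curves. Theorem \ref{thm:functionfield} therefore applies to $\beta=\nu\circ e_n$ for all large $n$. It gives
\[
(1-\epsilon/2)\,\delta\deg e_n\leq(|Q|+2\gamma-2)\deg e_n+2+c.
\]
Dividing by $\deg e_n$ and letting $n\to\infty$ proves \eqref{eq:degree}.

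Finally, $T(r,f)+T(r,g)=(\delta+o(1))T(r,\psi)$ and $F^{-1}(D)=\psi^{-1}(Q)$. Hence \eqref{eq:pairs} follows from \eqref{eq:degree} and \eqref{eq:classical}.
\end{proof}

\section{Proof of the uniform bound}\label{sec:proof}

We first treat five functions that are pairwise close to the extremal situation. The main results then follow from Proposition \ref{prop:pairs}.

\subsection{Exchanging functions and values}\label{sec:exchange}

Throughout this subsection, $f_1,\dots,f_5$ are distinct nonconstant meromorphic functions sharing $0,1,\infty$ outside $E$, and $\epsilon>0$ is fixed. We abbreviate
\[
T_i=T(r,f_i),\qquad \Sigma=\Nb(r,S),\qquad \lambda_{ij}=\lambda_{f_i,f_j}.
\]
We consider only radii $r$ for which
\begin{equation}\label{eq:hyp}
\Nb(r,E)\leq\epsilon\Sigma\qquad\text{and}\qquad T_i+T_j\leq(1+\epsilon)\Sigma\quad\text{for all } i\neq j.
\end{equation}

Let $\mathbf 1_S$ be the indicator function of $S\cap\{|z|<r\}$. All five functions take the same value at a point of $S$. Hence the excess
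\[
d_{ij}=\lambda_{ij}-\mathbf 1_S
\]
is nonnegative. By \eqref{eq:fmt} and \eqref{eq:hyp},
\begin{equation}\label{eq:excess}
0\leq\int d_{ij}\,d\mu_r=T_i+T_j-\Sigma+O(1)\leq\epsilon\Sigma+O(1).
\end{equation}
In particular $T_i+T_j\geq\Sigma-O(1)$, and so
\begin{equation}\label{eq:half}
2T_1=(T_1+T_2)+(T_1+T_3)-(T_2+T_3)\geq(1-\epsilon)\Sigma-O(1).
\end{equation}

Let $\phi\in\PGL_2(\sM)$ be given by $\phi(x)=(x,f_1;f_2,f_3)$. We define
\[
t_j=\phi(f_j)\quad(1\leq j\leq5),\qquad u_a=\phi(a)\quad(a\in\{0,1,\infty\}).
\]
These are eight distinct elements of $\bbP^1(\sM)$, and $t_1,t_2,t_3$ are the constants $0,\infty,1$. The $t_j$ will serve as targets for the $u_a$.

\begin{lemma}\label{lemm:targets}
We have $\sum_{j=1}^5T(r,t_j)\leq4\epsilon\Sigma+O(1)$.
\end{lemma}

\begin{proof}
Let $j\in\{4,5\}$. The function attached to $t_j=(f_j,f_1;f_2,f_3)$ in Lemma \ref{lemm:crossratio} is
\[
\lambda_{j1}+\lambda_{23}-\lambda_{j2}-\lambda_{13}=d_{j1}+d_{23}-d_{j2}-d_{13},
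\]
because the four terms $\mathbf 1_S$ cancel. Its positive part is at most $d_{j1}+d_{23}$. By \eqref{eq:excess} we get $T(r,t_j)\leq2\epsilon\Sigma+O(1)$.
\end{proof}

\begin{lemma}\label{lemm:values}
We have $\sum_{a\in\{0,1,\infty\}}T(r,u_a)\geq(\frac12-6\epsilon)\Sigma-O(1)$.
\end{lemma}

\begin{proof}
The function attached to $u_a=(a,f_1;f_2,f_3)$ in Lemma \ref{lemm:crossratio} is
\[
\ell_a=\lambda_{a,f_1}-\lambda_{a,f_2}+d_{23}-d_{13}.
\]
Since $d_{23}$ and $d_{13}$ are nonnegative,
\[
\max\{\ell_a,0\}\geq\lambda_{a,f_1}-\min\{\lambda_{a,f_1},\lambda_{a,f_2}\}-d_{13}.
\]
We integrate and sum over $a$. By \eqref{eq:fmt}, Lemma \ref{lemm:minima} and \eqref{eq:excess},
\[
\sum_aT(r,u_a)\geq3T_1-(T_1+T_2)-3\epsilon\Sigma-O(1).
\]
By \eqref{eq:half} and \eqref{eq:hyp} the right hand side is at least
\[
\Bigl(\tfrac32(1-\epsilon)-(1+\epsilon)-3\epsilon\Bigr)\Sigma-O(1)=\Bigl(\tfrac12-\tfrac{11}2\epsilon\Bigr)\Sigma-O(1).\qedhere
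\]
\end{proof}

\begin{lemma}\label{lemm:intersections}
For each $a\in\{0,1,\infty\}$ we have
\[
\sum_{j=1}^5\Nb(r,\{u_a=t_j\})\leq\Nb(r,S_a)+55\epsilon\Sigma+O(1).
\]
\end{lemma}

\begin{proof}
Call an interior point $z$ \emph{bad} if $z\in E$ or if $d_{ij}(z)>0$ for one of the ten pairs $i<j$. The $d_{ij}$ take integer values at interior points. By \eqref{eq:hyp} and \eqref{eq:excess}, the bad points therefore have total mass at most $11\epsilon\Sigma+O(1)$. Each of them is counted at most five times on the left hand side. It remains to show that any other point $z$ is counted at most once, and only if $z\in S_a$.

Let $z$ be an interior point that is not bad. All $\lambda_{ij}(z)$ are equal, so every cross-ratio of four of the $f_j$ has order $0$ at $z$. By the invariance of cross-ratios under $\phi$,
\begin{equation}\label{eq:fourpoint}
\lambda_{t_j,t_k}(z)+\lambda_{t_l,t_m}(z)=\lambda_{t_j,t_l}(z)+\lambda_{t_k,t_m}(z)
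\end{equation}
for all pairwise distinct $j,k,l,m$. Take $j\in\{4,5\}$ and $\{k,l,m\}=\{1,2,3\}$. Then \eqref{eq:fourpoint} reads $\lambda_{t_j,t_k}(z)=\lambda_{t_j,t_l}(z)$. As $t_k$ and $t_l$ are distinct constants, both sides vanish. Taking next $(j,k,l,m)=(4,5,1,2)$ gives $\lambda_{t_4,t_5}(z)=0$. Thus the five points $t_1(z),\dots,t_5(z)$ are distinct, and $u_a(z)=t_j(z)$ holds for at most one $j$.

Suppose that it holds for some $j$, and choose two further indices $k\neq l$. Then $(u_a,t_j;t_k,t_l)$ has order $\lambda_{u_a,t_j}(z)>0$ at $z$. This cross-ratio equals $(a,f_j;f_k,f_l)$, which has order $\lambda_{a,f_j}(z)-\lambda_{a,f_k}(z)$ at $z$. It follows that $f_j(z)=a$. Since $z\notin E$, we conclude that $z\in S_a$.
\end{proof}

\extremal*

\begin{proof}
Let $C_0$ be the constant of Theorem \ref{thm:yamanoi} and put
\[
\epsilon=\epsilon_0=\frac{1}{800+48C_0}.
\]
Assume that the set of radii satisfying \eqref{eq:hyp} is not negligible. Remove from it the exceptional sets of Theorem \ref{thm:yamanoi} for $u_0,u_1,u_\infty$ and the targets $t_1,\dots,t_5$. An unbounded set remains. Along it $\Sigma\to\infty$, because $T_1\leq(1+\epsilon)\Sigma$.

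For these radii we add the three inequalities of Theorem \ref{thm:yamanoi} and insert Lemmas \ref{lemm:targets}, \ref{lemm:values} and \ref{lemm:intersections}. This gives
\[
\frac52\Bigl(\frac12-6\epsilon\Bigr)\Sigma\leq\Sigma+165\epsilon\Sigma+12C_0\epsilon\Sigma+O(1).
\]
Dividing by $\Sigma$ and passing to the limit, we obtain $\frac14\leq(180+12C_0)\epsilon$. This contradicts the choice of $\epsilon$.
\end{proof}

\subsection{Proof of the main results}

Put $\eta=\epsilon_0/3$ and let $P=P_\eta$ be the polynomial of Proposition \ref{prop:pairs}. Let $d$ be its degree in $y$ and set
\[
N_0=4(d+1).
\]
All three theorems are consequences of the following statement, in which a positive proportion of the points need not be shared.

\begin{proposition}\label{prop:robust}
Let $f_1,\dots,f_n$ be distinct transcendental meromorphic functions sharing $0,1,\infty$ outside $E$. Suppose that $\Nb(r,E)\leq\eta\Nb(r,S)$ on a set of radii that is not negligible. Then among any five of the functions there are two, $f_i\neq f_j$, with $P(f_i,f_j)=0$. Moreover, $n\leq N_0$.
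\end{proposition}

\begin{proof}
Suppose that $P(f_i,f_j)\neq0$ for all pairs among five of the functions. The preimages of $0,1,\infty$ under these functions lie in $S\cup E$. By Proposition \ref{prop:pairs}, after removing a negligible set from the given radii, all ten pairs satisfy
\[
T(r,f_i)+T(r,f_j)\leq\frac{1+\eta}{1-\eta}\,\Nb(r,S)\leq(1+\epsilon_0)\Nb(r,S).
\]
Here we used $\eta\leq\frac13$. This contradicts Theorem \ref{thm:extremal} and proves the first assertion.

Consider the graph on $\{1,\dots,n\}$ in which $i\neq j$ are joined if $P(f_i,f_j)=0$. This is well defined since $P$ is symmetric. As $f_i$ is nonconstant, $P(f_i,y)$ is a nonzero polynomial of degree $d$ over the field $\sM$. Every vertex therefore has at most $d$ neighbours. If $n>4(d+1)$, we can successively choose five vertices no two of which are joined. This is impossible by the first assertion.
\end{proof}

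\fivefunctions*

\begin{proof}
The functions $f_j(e^z)$ are distinct and transcendental. They share $0,1,\infty$ and satisfy the same algebraic relations as the $f_j$. We apply Proposition \ref{prop:robust} with $E=\emptyset$.
\end{proof}

\mainbound*

\begin{proof}
After a constant M\"obius transformation the three values are $0,1,\infty$. We compose with $e^z$ as above. By Proposition \ref{prop:robust}, every finite subfamily has at most $N_0$ members.
\end{proof}

\smalltargets*

\begin{proof}
Let $g_1,\dots,g_n$ be distinct functions with the stated property. None of them is identically equal to one of the $a_k$. Let $\phi\in\PGL_2(\sM)$ be given by $\phi(x)=(x,a_1;a_2,a_3)$. It sends $a_1,a_2,a_3$ to $0,\infty,1$. It is represented by a matrix of entire functions with determinant $\pm[a_1,a_2][a_1,a_3][a_2,a_3]$. The zero set of this determinant is small by \eqref{eq:fmt}. Let $E$ be its union with the $3n$ small sets by which $\{g_j=a_k\}$ and $\{f=a_k\}$ differ. Then $E$ is small, and outside $E$ the maps $\phi(f),\phi(g_1),\dots,\phi(g_n)$ have the same preimages of $0$, of $1$ and of $\infty$. Let $S$ be the union of these three sets.

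We have $T(r,\phi(f))=T(r,f)+O\bigl(\sum_kT(r,a_k)+1\bigr)$. Hence $\phi(f)$ is transcendental, and \eqref{eq:classical} gives
\[
\Nb(r,S)\geq(1-o(1))\,T(r,f)
\]
outside a negligible set. In particular $S$ is infinite. Each $\phi(g_j)$ maps $S$ into $\{0,1,\infty\}$ without being one of these constants, so it is transcendental. Furthermore, $\Nb(r,E)\leq\eta\Nb(r,S)$ outside a negligible set. Proposition \ref{prop:robust} now shows that $n\leq N_0$.
\end{proof}

The bound does not depend on the number of variables either.

\begin{corollary}
For every $m\geq1$, at most $N_0$ nonconstant meromorphic functions on $\bbC^m$ can have the same preimages of three distinct values away from their indeterminacy loci.
\end{corollary}

\begin{proof}
Let $f_1,\dots,f_n$ be distinct such functions. The union $I$ of their indeterminacy loci is an analytic set of codimension at least $2$. Choose a point $x\notin I$ at which all $f_j$ are finite. The lines through $x$ that meet $I$ form a null set in $\bbP^{m-1}(\bbC)$. The same is true of the lines on which one of the nonzero germs $f_i-f_j$ or $f_j-f_j(x)$ vanishes identically. On any other line through $x$, the $f_j$ restrict to distinct nonconstant meromorphic functions sharing three values. Hence $n\leq N_0$ by Theorem \ref{thm:main}.
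\end{proof}

\end{document}
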